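\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\BR}{{\mathbb R}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\BQ}{{\mathbb Q}}
\newcommand{\Kv}{{\mathcal K}}
\newcommand{\calP}{{\mathcal P}}
\newcommand{\Forms}{{\mathcal E}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\barEmb}{{\overline{\Emb}}}
\newcommand{\Conf}{\operatorname{Conf}}
\newcommand{\Ho}{\operatorname{H}}
\newcommand{\Nor}{\operatorname{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[Logarithmic forms and $\pi_*$ of long knots]{Logarithmic forms and rational homotopy groups of spaces of long knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Arone, Lambrechts, Turchin and Voli\'c that the rational homotopy spectral sequence for long knots in $\BR^d$, $d\ge4$, collapses at $E^2$. We replace configurations of points by configurations of parallel rods, whose cochains acquire a weight grading from the forms $\mathrm d\log(z_i-z_j)$. Neither operad formality nor the Grothendieck--Teichm\"uller group is used.
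\end{abstract}

\maketitle

\section{Introduction}

Fix a unit vector $e\in\BR^d$. Let $\Emb(\BR,\BR^d)$ be the space of \emph{long knots}, the smooth embeddings that agree with $t\mapsto te$ for large $|t|$, and let $\barEmb(\BR,\BR^d)$ be the homotopy fiber of its inclusion into the corresponding space of immersions. For $d\ge4$, Sinha \cite{Sin:OKS} identified this fiber with the homotopy totalization of a pointed cosimplicial space $\Kv^\bullet$, in which $\Kv^n$ is a compact model of the space $\Conf_n$ of $n$ distinct labeled points in $\BR^d$. The homotopy Bousfield--Kan spectral sequence of $\Kv^\bullet$, tensored with $\BQ$, has the form
$$E^2_{-p,q}=\Ho^p\big(\pi_q(\Kv^\bullet)\otimes\BQ\big)\ \Longrightarrow\ \pi_{q-p}\big(\barEmb(\BR,\BR^d)\big)\otimes\BQ .$$
Our purpose is to give a simple proof of the main theorem of \cite{ALTV}.

\begin{thm}[Arone--Lambrechts--Turchin--Voli\'c]\label{T:main}
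For every $d\ge4$, all differentials $d_r$ with $r\ge2$ vanish in the rational homotopy Bousfield--Kan spectral sequence of $\Kv^\bullet$.
\end{thm}

The original proof deduces this from the collapse of the homology spectral sequence \cite{LTV}, which rests on a relative form of Kontsevich's formality theorem for the little disks operad. Operad formality also underlies the shorter proofs of the homology collapse in \cite{Mor:mult,ST} and the more general computations in \cite{AT,FTW}. The work closest to ours is that of Boavida de Brito and Horel \cite{BH}. They decompose the little $d$-disks operad according to $\BR^d=\BR^{d-2}\times\BC$, let the Grothendieck--Teichm\"uller group act on a completion of the second factor, and exclude differentials by comparing weights. This needs Drinfeld's action, the surjectivity of the cyclotomic character, an additivity theorem for completed operads, and an operadic description of the tower. It also gives results at a prime, which we do not recover.

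We borrow from \cite{BH} the splitting of $\BR^d$ and the idea of using weights, but we write the weights down directly. Replace the points of a configuration by rods parallel to $e\in\BR^{d-2}$. Doubling a point becomes cutting a rod in two, which is a linear map. Two rods are disjoint when either their projections to $\BR^{d-2}$ are disjoint or their complex coordinates $z_i,z_j$ differ. So the space of rods is covered by products of a real open set with a complement of complex hyperplanes. Its cohomology is then computed by \v Cech cochains built from arbitrary forms in the real variables and the forms $\mathrm d\log(z_i-z_j)$. \emph{The weight is the number of logarithmic factors.} Every coface preserves it, and this forces the collapse. Besides the definition of $\Kv^\bullet$ and the equivalence $\Kv^n\simeq\Conf_n$, the proof uses only textbook results. It involves no configuration space integrals, associators, Galois actions or operads, and it does not use the homology collapse.

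Several other ingredients have precedents. The rod spaces are a variant of the punctured knot model of Goodwillie and Sinha \cite{Sin:TSK}, and subdivided parallel segments appear in Moriya's paper \cite{Mor:codim}. Proving formality of an auxiliary diagram is the strategy of \cite{LTV}, and looping in order to linearize is a step in \cite{ALTV}. That purity of weights implies formality is a principle going back to Deligne and Sullivan; see \cite{Pet,CH}. Logarithmic forms on $\BR\times\BC$ are the basis of the Kontsevich integral \cite{Kon}. (An unpublished proof of the collapse of Vassiliev's spectral sequence is also attributed to Kontsevich; we have not seen it.) What we believe to be new is the weighted model of Proposition~\ref{P:model}.

Section~\ref{S:weights} lists the classical results we need and shows that weights make the chains on a diagram of loop spaces formal. Section~\ref{S:BKSS} turns such formality into a collapse. Section~\ref{S:proof} constructs the rod spaces and their weights, and ends with the proof of the theorem.

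\section{Weights and formal diagrams}\label{S:weights}

Coefficients are complex unless indicated. We write $C_*$ and $C^*$ for normalized singular chains and cochains, and $\Forms^*$ for smooth forms. A DGA is an augmented associative cochain algebra, not necessarily commutative. Its reduced bar construction is the complex $BA=\bigoplus_{l\ge0}(\bar A[1])^{\otimes l}$, where $\bar A[1]$ is the augmentation ideal with degrees lowered by one. Filtering by the word length $l$ gives a convergent spectral sequence
\begin{equation}\label{E:bar}
\Ho^*(B\Ho^*(A))\Longrightarrow \Ho^*(BA),
\end{equation}
so $B$ preserves quasi-isomorphisms. A connected graded algebra $H$ generated in degree $g$ is \emph{Koszul} if, for each $l$, the part of $\Ho^*(BH)$ of word length $l$ is represented by sums of words whose letters all lie in $H^g$.

We use the following classical results.

\begin{enumerate}
\item[(A)] \emph{De Rham.} For a pointed manifold $W$, the DGAs $\Forms^*(W)$ and $C^*(W)$ are joined by natural quasi-isomorphisms \cite[\S\S10--11]{FHT}. For an open cover $(W_\alpha)$, restriction is a multiplicative quasi-isomorphism from $\Forms^*(W)$ to the \v Cech--de Rham algebra $\bigoplus_p\prod_{\alpha_0,\dots,\alpha_p}\Forms^*(W_{\alpha_0}\cap\dots\cap W_{\alpha_p})$ \cite[\S\S8, 14]{BT}. We take the product over all tuples of indices.

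\item[(B)] \emph{Brieskorn} \cite[Lemme 5]{Bri}. Let $M\subset\BC^b$ be the complement of finitely many linear hyperplanes. Let $\Lambda^*(M)\subset\Forms^*(M)$ be the $\BC$-algebra generated by the closed forms $\mathrm d\ell/\ell$, where $\ell$ is a linear form with no zero on $M$. Then $\Lambda^*(M)\to\Ho^*(M)$ is an isomorphism.

\item[(C)] \emph{Eilenberg--Moore} \cite{EM}. For a pointed simply-connected space $X$ of finite type, the complexes $BC^*(X)$ and $C^*(\Omega X)$ are joined by natural quasi-isomorphisms.

\item[(D)] \emph{Milnor--Moore.} For a pointed simply-connected space $X$, the Hurewicz map $\pi_*(\Omega X)\otimes\BQ\to\Ho_*(\Omega X;\BQ)$ has a natural linear retraction. Indeed, the target is the enveloping algebra of the source \cite[Theorem 21.5]{FHT}, which symmetrization identifies naturally with the graded symmetric algebra \cite[Appendix B]{Qui}.

\item[(E)] \emph{Arnold, Cohen, Priddy.} For $d\ge3$, the space $\Conf_n$ is simply-connected and of finite type. Its cohomology is a Koszul algebra generated by classes $a_{ij}$ of degree $d-1$, for $i<j$, where $a_{ij}$ is pulled back from $S^{d-1}$ by the direction from point $i$ to point $j$.
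\end{enumerate}

We recall why the algebra in (E) is Koszul. It has the basis $a_{i_1j_1}\cdots a_{i_kj_k}$ with $j_1<\dots<j_k$, and the relations $a_{ij}^2=0$ and $a_{ik}a_{jk}=a_{ij}(a_{jk}-a_{ik})$ for $i<j<k$ \cite[Part III]{CLM}. Order the generators by their second index and then by their first. The relations and graded commutativity express each quadratic monomial outside the basis through lexicographically smaller ones. So this is a Poincar\'e--Birkhoff--Witt basis, and an algebra with such a basis is Koszul \cite[\S5]{Pri}.

\begin{defin}
Two diagrams of complexes, or of DGAs, are \emph{weakly equivalent} if a zig-zag of natural quasi-isomorphisms joins them. A diagram of complexes is \emph{formal} if it is weakly equivalent to its homology. A \emph{weighted DGA} is a DGA with a decomposition into subcomplexes $A=\bigoplus_{k\ge0}A_k$ such that $1\in A_0$, $A_kA_l\subset A_{k+l}$, and the augmentation kills $A_k$ for $k>0$. Morphisms are required to preserve the \emph{weight} $k$.
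\end{defin}

\begin{prop}\label{P:loops}
Let $X$ be a diagram of pointed simply-connected spaces of finite type whose cohomology algebras are Koszul and generated in the same degree $g$. Suppose that the diagram of DGAs $C^*(X)$ is weakly equivalent to a diagram $A$ of weighted DGAs in which $\Ho^g(A)$ has weight $1$. Then $C_*(\Omega X)$ is a formal diagram of complexes.
\end{prop}

\begin{proof}
Total weight splits the diagram $BA$ as $\bigoplus_kB_k$, and it splits the spectral sequence \eqref{E:bar} as well. By the Koszul property, classes of word length $k$ in $\Ho^*(B\Ho^*(A))$ have weight $k$ and degree $k(g-1)$. Hence $\Ho^*(B_k)$ is concentrated in degree $k(g-1)$. Canonical truncation gives natural quasi-isomorphisms
\begin{equation}\label{E:trunc}
B_k\longleftarrow\tau_{\le k(g-1)}B_k\longrightarrow\Ho^*(B_k).
\end{equation}
So $BA$ is formal, and by (C) so is $C^*(\Omega X)$. Its linear dual is then formal too, and the natural map from $C_*(\Omega X)$ to this dual is a quasi-isomorphism because the homology has finite type.
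\end{proof}

\section{A criterion for collapse}\label{S:BKSS}

Let $\calP$ be the poset of nonempty finite subsets of $\{0,1,2,\dots\}$. A cosimplicial object $X^\bullet$ gives a $\calP$-diagram $X(S)=X^{|S|-1}$: for $S=\{s_0<\dots<s_p\}$, the inclusion $S\setminus\{s_i\}\subset S$ acts by the coface $d^i$. We write $\Nor^p$ for normalization, that is, the intersection of the kernels of the codegeneracies in cosimplicial degree $p$. Double complexes are filtered by $p$.

\begin{lemma}\label{L:retract}
Let $V^\bullet$ be a cosimplicial chain complex whose $\calP$-diagram is formal. Then the spectral sequence of the double complex $\Nor^\bullet V$ collapses at $E^2$.
\end{lemma}

\begin{proof}
To a $\calP$-diagram $F$ of complexes associate the double complex
$$D^p(F)=\prod_{|S|=p+1}F(S),\qquad(\delta b)_S=\sum_i(-1)^i\,b_{S\setminus\{s_i\}},$$
where each summand is mapped into $F(S)$. A natural quasi-isomorphism of diagrams induces an isomorphism of spectral sequences from $E^1$ on. If $F$ has zero differential, the spectral sequence collapses at $E^2$. So it collapses for $D(V)$.

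It now suffices to see that $\Nor^\bullet V$ is a retract of $D(V)$. Consider
$$\Nor^pV\longrightarrow D^p(V)\longrightarrow V^p\Big/\sum_{i<p}d^iV^{p-1},$$
where the first map is the diagonal and the second takes the component at $\{0,\dots,p\}$. Both are maps of double complexes, the coboundary of the quotient being $(-1)^{p+1}d^{p+1}$. Their composite is the standard isomorphism between the two descriptions of the normalized complex (the dual of \cite[\S8.3]{Wei}).
\end{proof}

\begin{prop}\label{P:criterion}
Let $X^\bullet$ be a cosimplicial pointed simply-connected space. Suppose that
\begin{enumerate}
\item $\Nor^p\pi_q(X^\bullet)=0$ unless $p\ge2$ and $q\ge2p-1$;
\item the $\calP$-diagram $C_*(\Omega X)$ is formal.
\end{enumerate}
Then the rational homotopy spectral sequence $E^r$ of $X^\bullet$ collapses at $E^2$.
\end{prop}

\begin{proof}
By (1), a nonzero $d_r$ with $r\ge2$ must land in a column $p\ge4$, hence in total degree $q-p\ge3$. So the fringe of the spectral sequence plays no role, even after looping once.

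Let $\widehat E^r$ be the spectral sequence of $\Nor^\bullet C_*(\Omega X^\bullet)$. It collapses at $\widehat E^2$ by (2) and Lemma~\ref{L:retract}. In positive total degrees it is the homotopy spectral sequence of the cosimplicial simplicial vector space $\BC[Y^\bullet]$, where $Y^\bullet$ is the singular complex of $\Omega X^\bullet$ \cite[\S2]{Bou}. Since looping commutes with homotopy limits, the pointed map $Y^\bullet\to\BC[Y^\bullet]$, $\sigma\mapsto\sigma-*$, induces a map of spectral sequences
$$h\colon E^r_{-p,q}\longrightarrow\widehat E^r_{-p,q-1}\qquad(q-p\ge2).$$
On $E^2$ it is obtained by applying $\Ho^p$ to the rational Hurewicz map of $\Omega X^\bullet$ and extending scalars in the target. It is therefore injective, by (D). Suppose inductively that $d_2,\dots,d_{r-1}$ vanish. Then $E^r=E^2$ and $\widehat E^r=\widehat E^2$, so $h$ is injective on $E^r$. As $hd_r=\widehat d_rh=0$, we get $d_r=0$.
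\end{proof}

\section{Proof of Theorem~\ref{T:main}}\label{S:proof}

We first replace the $\calP$-diagram $\Kv$ by a diagram $R$ of spaces of rods, and then put weights on the cochains of $R$. Until the final proof we only need $d\ge3$. Write $\BR^d=\BR^{d-2}\times\BC$, with $e$ in the first factor.

We recall the definition of $\Kv^\bullet$ from \cite[\S4]{Sin:OKS}. Let
$$\gamma\colon\Conf_n\to(S^{d-1})^{\binom n2},\qquad\gamma(y)=\left(\frac{y_j-y_i}{|y_j-y_i|}\right)_{i<j}.$$
Then $\Kv^n$ is the closure of the image of $\gamma$, and $\gamma\colon\Conf_n\to\Kv^n$ is a homotopy equivalence. The base point has all coordinates $u_{ij}$ equal to $e$. Codegeneracies forget a point. Cofaces double a point in the direction $e$, or add a first or last point at $\mp\infty\cdot e$.

For $S\in\calP$ with $|S|=n+1$, let $I_0,\dots,I_{n+1}$ be the components, from left to right, of
$$\BR\setminus\bigcup_{s\in S}\left(s-\tfrac13,s+\tfrac13\right).$$
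We write $I_i^S$ when $S$ has to be specified. An inclusion $S\subset T$ determines a monotone surjection $\rho$ of index sets by $I^T_j\subset I^S_{\rho(j)}$. In this notation the map $\Kv(S)\to\Kv(T)$ is
\begin{equation}\label{E:coface}
u\longmapsto(u_{\rho(i)\rho(j)})_{i<j},\qquad\text{where $u_{ab}=e$ if $a=b$, $a=0$ or $b=n+1$.}
\end{equation}

\begin{defin}
Let $R(S)\subset(\BR^d)^n$ be the open set of all $v=(v_1,\dots,v_n)$ such that, with $v_0=v_{n+1}=0$, the \emph{rods} $v_i+I_ie$, $0\le i\le n+1$, are pairwise disjoint. Its base point is $0$. The maps $v\mapsto(v_{\rho(j)})_j$ make $R$ a $\calP$-diagram of pointed manifolds.
\end{defin}

Thus there are two fixed rays on the axis $\BR e$ and $n$ movable bounded rods.

\begin{lemma}\label{L:mid}
The map $\mu\colon R(S)\to\Conf_n$ recording the midpoints of the bounded rods is a homotopy equivalence.
\end{lemma}

\begin{proof}
For $y\in\Conf_n$, let $Q(y)$ be the set of $v\in R(S)$ such that the $i$th bounded rod lies on the line $y_i+\BR e$, and bounded rods on a common line come in the same order as the corresponding points $y_i$. This set is convex, being defined by linear equations and inequalities. It is nonempty, since the bounded rods fit between the two rays in any order.

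If $v\in Q(y)$ and $y'$ is near $y$, then moving the bounded rods perpendicularly to $e$ onto the lines $y'_i+\BR e$ gives a point of $Q(y')$, because no new pair of rods comes to share a line. So points of $Q(y)$ can locally be chosen continuously in $y$. A partition of unity gives a continuous $\nu\colon\Conf_n\to R(S)$ with $\nu(y)\in Q(y)$. The segment from $v$ to $\nu\mu(v)$ lies in $Q(\mu(v))$. The segment from $y$ to $\mu\nu(y)$ lies in $\Conf_n$, since it keeps each point on its line and preserves the order on each line. Thus $\nu$ is a homotopy inverse of $\mu$.
\end{proof}

Taking midpoints does not commute with cutting rods. We correct this by sliding points along the rods.

\begin{prop}\label{P:compare}
There are natural pointed weak equivalences of $\calP$-diagrams $R\leftarrow\widetilde R\to\Kv$.
\end{prop}

\begin{proof}
Let $\widetilde R(T)$ be the pointed homotopy colimit of the $R(S)$ over $S\subset T$. It is glued from pieces $R(S_0)\times\Delta^k$, one for each chain $S_0\subset\dots\subset S_k\subset T$, with $\{0\}\times\Delta^k$ collapsed to the base point. As $T$ is terminal, the natural projection $\widetilde R(T)\to R(T)$ is a weak equivalence, and so is its section $R(T)\subset\widetilde R(T)$.

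Let $|T|=m+1$. For $S\subset T$ and $0\le j\le m+1$, let $c_j(S)$ be the midpoint of the interval $I^S_i$ containing $I^T_j$, the midpoints of the two rays being $-\infty$ and $+\infty$. Given $(v,\lambda)\in R(S_0)\times\Delta^k$, let $\rho$ be the surjection for $S_0\subset T$, and put
$$t_j=\tan\Big(\sum_{a=0}^k\lambda_a\arctan c_j(S_a)\Big)\in[-\infty,\infty].$$
Each sequence $(c_j(S_a))_j$ satisfies the following conditions, and hence so does $t$:
\begin{equation}\label{E:t}
-\infty=t_0\le t_1\le\dots\le t_{m+1}=\infty,\qquad t_j\in\overline{I^{S_0}_{\rho(j)}}\subset[-\infty,\infty].
\end{equation}
For $i\le j$, set $u_{ij}=e$ if $\rho(i)=\rho(j)$. Otherwise $t_j-t_i\in(0,\infty]$, and we let $u_{ij}$ be the direction of
\begin{equation}\label{E:u}
v_{\rho(j)}-v_{\rho(i)}+(t_j-t_i)e,
\end{equation}
read as $e$ when $t_j-t_i=\infty$. When finite, this vector joins points of different rods and so is nonzero. Thus $u$ is continuous in $v$ and in $t$, for all $t$ satisfying \eqref{E:t}. If $t_1<\dots<t_m$ are finite, then $u$ is the image under $\gamma$ of the configuration $(v_{\rho(j)}+t_je)_{1\le j\le m}$. Such $t$ are dense among the solutions of \eqref{E:t}, so $u$ always lies in $\Kv(T)$.

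These maps respect the gluing. If $\lambda_a=0$, deleting $S_a$ does not change $t$. For $a=0$ we must also replace $v$ by its image in $R(S_1)$. This does not change the vectors $v_{\rho(j)}$, and for a pair $i<j$ whose rods become distinct, \eqref{E:u} still has direction $e$. Moreover $v=0$ gives the base point. So we have a pointed map $\widetilde R(T)\to\Kv(T)$. Enlarging $T$ only repeats entries of the sequence $(v_{\rho(j)},t_j)_{0\le j\le m+1}$, so the map is natural by \eqref{E:coface}. Its restriction to $R(T)$ is $\gamma\mu$, which is a weak equivalence by Lemma~\ref{L:mid}.
\end{proof}

We come to the main step.

\begin{prop}\label{P:model}
The diagram of DGAs $\Forms^*(R)$ is weakly equivalent to a diagram $A$ of weighted DGAs in which $\Ho^{d-1}(A)$ has weight $1$.
\end{prop}

\begin{proof}
\emph{Weights from a cover.} Call a subset of $\BR^a\times\BC^b$ a \emph{box} if it has the form $U\times M$, with $U\subset\BR^a$ open and $M\subset\BC^b$ the complement of finitely many linear hyperplanes. A finite intersection of boxes is a box. For a finite union of boxes $W=\bigcup_\alpha U_\alpha\times M_\alpha$, put
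$$A(W)=\bigoplus_{p\ge0}\ \prod_{\alpha_0,\dots,\alpha_p}\Forms^*(U_{\alpha_0}\cap\dots\cap U_{\alpha_p})\otimes\Lambda^*(M_{\alpha_0}\cap\dots\cap M_{\alpha_p}).$$
This is a differential subalgebra of the \v Cech--de Rham algebra of the cover. By (B) and the K\"unneth theorem, the inclusion is a quasi-isomorphism for each $p$, and hence on total complexes. So $A(W)$ is weakly equivalent to $\Forms^*(W)$ by (A).

Give $\Forms^*\otimes\Lambda^k$ weight $k$. Weights add under products and are preserved by the \v Cech differential. They are preserved by the de Rham differential because the forms in $\Lambda^*$ are closed. The weighted algebra $A(W)$ and its comparison with $\Forms^*(W)$ are natural for \emph{maps of covers}. By this we mean a product $f$ of a real linear map and a complex linear map, together with a map of index sets $\alpha\mapsto\alpha'$ such that $f$ carries box $\alpha$ into box $\alpha'$.

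\smallskip
\emph{The cover of $R(S)$.} Write $v_i=(x_i,z_i)\in\BR^{d-2}\times\BC$, and call $x_i+I_ie\subset\BR^{d-2}$ the \emph{shadow} of rod $i$. For each simple graph $G$ on $\{0,\dots,n+1\}$ not containing the edge $\{0,n+1\}$, let
\begin{align*}
U_G&=\{x:\text{shadows $i$ and $j$ are disjoint whenever $i\ne j$ and $ij\notin G$}\},\\
M_G&=\{z:z_i\ne z_j\text{ whenever $ij\in G$}\}.
\end{align*}
The boxes $U_G\times M_G$ lie in $R(S)$. They cover it: given $v$, take for $G$ the set of pairs whose shadows meet.

For $S\subset T$, let $\rho^*G$ consist of the pairs $ij$ such that $\rho(i)\rho(j)$ is an edge of $G$. Then $R(S)\to R(T)$ carries box $G$ into box $\rho^*G$. Indeed, pieces of a rod keep its complex coordinate, their shadows lie in its shadow, and distinct pieces of the same rod have disjoint shadows. These maps of covers are compatible with composition. The empty graph pulls back to the empty graph, and its box contains $0$, so evaluation at $0$ in this box is a natural augmentation. Hence $A=A(R(-))$ is a diagram of weighted DGAs weakly equivalent to $\Forms^*(R)$.

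\smallskip
\emph{The generators have weight $1$.} By (E) and Lemma~\ref{L:mid}, the classes $\mu^*a_{ij}$, $1\le i<j\le n$, span $\Ho^{d-1}(R(S))$. Fix $i<j$, and let $J\subset\BR^{d-2}$ be the segment $\{(s-t)e:s\in I_i,\ t\in I_j\}$. Consider
$$f\colon R(S)\longrightarrow W=\BR^d\setminus J,\qquad f(v)=v_j-v_i.$$
The vector from the midpoint of rod $i$ to that of rod $j$ is $f(v)$ minus the midpoint of $J$. So $\mu^*a_{ij}$ is pulled back from $\Ho^{d-1}(W)$. Cover $W$ by the two boxes
$$(\BR^{d-2}\setminus J)\times\BC\qquad\text{and}\qquad\BR^{d-2}\times(\BC\setminus\{0\}).$$
The map $f$ carries box $G$ into the first if $ij\notin G$ and into the second if $ij\in G$, so $f^*$ preserves weights. Only the weights $0$ and $1$ occur in $A(W)$. The part of weight $0$ is the \v Cech--de Rham complex of an open cover of $\BR^{d-2}$, and so has no cohomology in positive degrees. Thus $\Ho^{d-1}(A(W))$ has weight $1$, and so does $\mu^*a_{ij}$.
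\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We apply Proposition~\ref{P:criterion} to $\Kv^\bullet$.

Condition (1) is the usual vanishing line \cite{ScSi,Sin:TSK}, whose proof we recall. The spaces $\Kv^0$ and $\Kv^1$ are points. For $p\ge2$, the fibration $\Conf_p\to\Conf_{p-1}$ has a section, so the kernel of the last codegeneracy on $\pi_q$ is $\pi_q(\bigvee_{p-1}S^{d-1})$. On this kernel, each of the other codegeneracies collapses one of the spheres. By Hilton's theorem \cite{Hil}, their common kernel is a sum of groups $\pi_q(S^{l(d-2)+1})$, indexed by the basic Whitehead products that involve all $p-1$ spheres, where $l\ge p-1$ is the length of the product. It vanishes unless $q\ge(p-1)(d-2)+1$, and this bound is at least $2p-1$ when $d\ge4$.

By Proposition~\ref{P:compare}, (A) and Proposition~\ref{P:model}, the $\calP$-diagram $C^*(\Kv)$ is weakly equivalent to a diagram of weighted DGAs whose cohomology in degree $d-1$ has weight $1$. In view of (E), Proposition~\ref{P:loops} applies with $g=d-1$ and shows that $C_*(\Omega\Kv)$ is formal. This is condition (2).
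\end{proof}

\begin{rmk}
The homology collapse of \cite{LTV,Mor:mult,ST} is a by-product, for all $d\ge3$. The part of $A$ of weight $k$ has cohomology only in degree $k(d-1)$. Truncating as in \eqref{E:trunc} and dualizing shows that the $\calP$-diagram $C_*(\Kv)$ is formal. Lemma~\ref{L:retract} then gives the collapse over $\BC$, and hence over $\BQ$.
\end{rmk}

\end{document}
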